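# Spin Delocalization and Entanglement Bounds for the Random Exchange Heisenberg Chain at Any Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work up to $L=24$ finds little sign of localization in the SU(2)-invariant random exchange Heisenberg chain. We prove bounds for this model that hold at arbitrarily large size and arbitrarily strong disorder. At infinite temperature, every spin density wave loses at least two thirds of its amplitude on long-time average, and this constant is optimal. At every nonzero temperature, the magnetization exchanged between two halves of the chain has variance of order $L$. Between weakly coupled reservoirs, a long chain conducts spin with at least two thirds of the largest possible conductance. On a ring, the mean half-chain entanglement entropy at fixed total spin is at least $(\frac34-o(1))\ln L$, which improves the known $\frac12\ln L$. The long-time and weak-coupling limits are taken at fixed $L$, and we do not prove thermalization.

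## I. Introduction

In a many-body localized (MBL) chain, eigenstates obey an area law and conserved densities stay near their initial positions, uniformly in time and system size. Imbrie's construction of such a phase [1], which assumes limited level attraction, has recently been put on a firm footing [2,3]. Borgnia et al. [3] extend it to XXZ chains with random fields and bonds.

A non-abelian symmetry changes the picture. Potter and Vasseur [4] argue that it is incompatible with a complete set of symmetric local integrals of motion. Protopopov et al. [5,6] argue that eigenstates of the random exchange chain have at least logarithmic entanglement, and they predict eventual thermalization from estimates of resonances. Siegl and Schliemann [7] and Saraidaris et al. [8] study the crossover numerically. Gao and Römer [9] examine three coupling distributions and several spin sectors up to $L=24$. They find much weaker signs of localization than in the random field chain, but leave $L\to\infty$ open.

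The closest rigorous results concern entanglement. Livine and Terno [10] and Moharramipour et al. [11] compute the entanglement of formation of the uniform mixture of singlets. It implies a mean half-chain entropy of at least $\frac12\ln L-O(1)$ for any singlet basis. Thermal versions appear in Refs. [12,13]. These bounds allow spin to stay localized. They hold, for example, for noninteracting spinful fermions in a random potential.

Here we prove that spin does not stay localized in the nearest-neighbour random exchange chain (Theorems 1–3). We also show that the coefficient $\frac12$ is not optimal on a ring (Theorem 4), and we bound localization in Fock space (Theorem 5). To our knowledge, no disorder-independent transport bound has been published for this model.

## II. Model and methods

### A. The random exchange model

For an even number $L\ge4$ of spins $\frac12$, let

$$H=\sum_{i=1}^{L}J_i\,\mathbf S_i\cdot\mathbf S_{i+1},\qquad \mathbf S_{L+1}=\mathbf S_1 .$$

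The open chain has $J_L=0$. The couplings are independent and identically distributed, with a density and with $\mathbb E|J|<\infty$. Both signs are allowed. This covers all three distributions of Ref. [9] at every $\Delta>0$.

For a set of sites $A$, we write $\mathbf S_A=\sum_{i\in A}\mathbf S_i$ and $\mathbf S_A^2=j_A(j_A+1)$. The total spin $\mathbf S$ has quantum numbers $s,m$, and $P_s$ projects on the sector $s$. Among $n$ spins, the number of multiplets of spin $j$ is

$$d_n(j)=\frac{2j+1}{n/2+j+1}\binom{n}{n/2-j}\le C(2j+1)\,2^n n^{-3/2}.\tag{1}$$

Constants $C,c>0$ never depend on $L$.

### B. Transport and entanglement measures

Let $\tau=2^{-L}\mathrm{Tr}$, $\langle X,Y\rangle=\tau(X^\dagger Y)$ and $\|X\|_2^2=\langle X,X\rangle$. The infinite-time average of $X(t)$ is $\overline X=\sum_E P_EXP_E$, where the $P_E$ are the eigenprojections of $H$.

The *transferred magnetization* is measured by the time average of $\mathrm{Tr}\,\rho_\beta\,[S_A^z(t)-S_A^z]^2$ in the Gibbs state $\rho_\beta$. This average equals

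$$W_\beta(A)=2\,\mathrm{Tr}\,\rho_\beta\big(S_A^z-\overline{S_A^z}\big)^2 .\tag{2}$$

If spin is localized, $W_\beta$ of a half chain stays bounded as $L$ grows.

For the *conductance*, we take the open chain and reset spins $1$ and $L$ at rate $\gamma$ to the states $\frac12(1+2\mu S_1^z)$ and $\frac12(1-2\mu S_L^z)$. The steady current is $G\mu+O(\mu^2)$. In localized chains, $G$ is expected to fall exponentially with $L$ [14].

The *entanglement entropy* is $S_E(A)=-\mathrm{Tr}\rho_A\ln\rho_A$. We write $\overline S_E(A)$ for its mean over all eigenstates $|n,s,m\rangle$ with a given $s$. The Shannon entropy of a distribution $p$ is $\mathrm{Sh}(p)$.

### C. Dephasing in the total spin

We compare the time average with the map $\mathcal TX=\sum_sP_sXP_s$, which does not depend on the couplings. For a vector operator $\mathbf B$, the Wigner–Eckart theorem gives

$$\mathcal T\mathbf B=\frac{\mathbf B\cdot\mathbf S}{\mathbf S^2}\,\mathbf S\quad(s>0),\qquad \mathcal T\mathbf B=0\quad(s=0).\tag{3}$$

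Only the component along the total spin survives. This is a many-body counterpart of the Kubo–Toyabe mechanism [15], by which a spin in a static, randomly oriented field keeps one third of its polarization.

## III. Results

### A. Spectral degeneracies

**Lemma 1.** *Almost surely, for the ring and for the open chain, each eigenspace of $H$ is a single SU(2) multiplet.*

*Proof.* We construct open chains of $n$ spins with two properties. Different multiplets have different energies. On each multiplet with $s>0$, the end spin projects to $g\mathbf S$ with $g\ne0$. Both hold for $n=1$.

Attach another spin with coupling $\varepsilon>0$. A multiplet with $s>0$ splits into spins $s\pm\frac12$, with the distinct first-order shifts $\varepsilon gs/2$ and $-\varepsilon g(s+1)/2$. A singlet becomes one doublet. As $\varepsilon\to0$, the $g$ of the new end spin tends to $\pm1/(2s+1)$. Both properties therefore persist for small $\varepsilon$.

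Each multiplet contains one state with $m=0$. The discriminant of $H$ in that sector is thus a polynomial in the couplings that is nonzero even for $J_L=0$. Its zeros have measure zero. ∎

The last step is the standard one, see Ref. [16]. By the lemma, every conserved operator commutes with $\mathbf S^2$, so

$$\overline X=\mathcal T\overline X=\overline{\mathcal TX}.\tag{4}$$

Both maps are orthogonal projections for the inner product $\mathrm{Tr}(\rho X^\dagger Y)$, whether $\rho$ is $\rho_\beta$ or $P_s$. Equation (4) is what fails for localized free fermions.

### B. Spreading of spin

#### 1. Infinite temperature

**Theorem 1.** *Almost surely, every density wave $Q=\sum_if_iS_i^z$ with real $f_i$ and $\sum_if_i=0$ satisfies*

$$0\le\tau(\overline Q\,Q)\le\tfrac13\,\tau(Q^2).\tag{5}$$

*In each sector $s\ge1$,*

$$\mathrm{Tr}(P_s\overline QQ)\le\kappa_s\,\mathrm{Tr}(P_sQ^2),\qquad \kappa_s=\frac{L(L+2)-4s(s+1)}{3L^2-4s(s+1)},\tag{6}$$

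*while the left side vanishes for $s=0$. For every $L$ and $s$, no smaller constant in (6) works for almost all couplings.*

*Proof.* By (4), it suffices to bound the norm of $\mathcal TQ$. By isotropy, we may sum over the three spin components.

Consider the Gram matrices of the vectors $\mathbf S_i$ and of the vectors $\mathcal T\mathbf S_i$, in the normalized trace over the sector $s$. Both are invariant under permutations of the sites. A matrix of this kind, with diagonal entry $d$ and row sum $r$, acts on zero-sum $f$ as the number $(Ld-r)/(L-1)$. Both matrices have $r=s(s+1)/L$, and the first has $d=\frac34$.

The operator $\mathbf S_i\cdot\mathbf S$ takes the values $(s+1)/2$ and $-s/2$, so

$$(\mathbf S_i\cdot\mathbf S)^2=\tfrac14\mathbf S^2+\tfrac12\,\mathbf S_i\cdot\mathbf S .$$

By (3), the second matrix has $d=\frac14+\frac1{2L}$ for $s\ge1$. The ratio of the two numbers is $\kappa_s$.

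In the full trace, both row sums are $\frac34$ and the second diagonal entry is at most $\frac14+\frac1{2L}$. The ratio is then at most

$$\frac{L/4+1/2-3/4}{3L/4-3/4}=\frac13 .$$

For optimality, take the chain of Lemma 1 and let its last coupling tend to zero. The multiplets converge to eigenspaces of $\mathbf S_L\cdot\mathbf S$, so $\overline{\mathbf S_L}\to\mathcal T\mathbf S_L$. Hence $f_i=\delta_{iL}-1/L$ approaches equality in (6) in every sector. By continuity, so do nearby ring couplings. ∎

In the same limit, the ratio in (5) is $\frac13-O(L^{-3/2})$. Choosing $f=1_A-|A|/L$ in (5) gives, for every set $A$,

$$W_0(A)\ge\frac{|A|(L-|A|)}{3L}.\tag{7}$$

For a half chain this is $L/12$, against $L/8$ for complete relaxation. The bound holds sample by sample, however weak the bonds at the boundary of $A$.

#### 2. Finite temperature

**Theorem 2.** *Let $A$ be a half chain. For every real $\beta$ there is $c>0$ such that $\mathbb E\,W_\beta(A)\ge cL$ for all large $L$.*

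*Proof.* Let $B$ be the other half. Equations (2)–(4) give $W_\beta(A)\ge\frac23\mathrm{Tr}\rho_\beta F$, where

$$F=\mathbf S_A^2-\frac{(\mathbf S_A\cdot\mathbf S)^2}{\mathbf S^2}\ge0,$$

with $F=\mathbf S_A^2$ for $s=0$. For $j_A,j_B>0$ set $z=\mathbf S_A\cdot\mathbf S_B/(\mathbf S_A^2\mathbf S_B^2)^{1/2}\in[-1,1]$. All these operators commute, and for $s>0$

$$F=\frac{\mathbf S_A^2\,\mathbf S_B^2\,(1-z^2)}{\mathbf S^2}\ge\tfrac14\min(\mathbf S_A^2,\mathbf S_B^2)\,(1-z^2).$$

The final bound also holds for $s=0$. Call an outcome *bad* if $\min(j_A,j_B)\le\delta\sqrt L$ or $1-z^2\le\delta$. All other outcomes have $F\ge\delta^3L/4$.

First consider the Gibbs state $\rho'$ with the bonds between $A$ and $B$ removed. Appendix A shows that any one value of $S_A^z$ has disorder-averaged probability at most $C/\sqrt L$. Since $|S_A^z|\le j_A$, the event $j_A\le\delta\sqrt L$ has probability at most $C\delta+o(1)$. The same holds for $B$.

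Given $j_A$ and $j_B$, the allowed values of $s$ have weights proportional to $2s+1=(s+1)^2-s^2$. Thus $\mathbf S^2$ lies within $2s+1$ of a uniform variable on $[(j_A-j_B)^2,(j_A+j_B+1)^2]$. It follows that $z$ lies within $C/\min(j_A,j_B)$ of a uniform variable on $[-1,1]$. The averaged probability of a bad outcome in $\rho'$ is therefore $q'\le C\delta+o(1)$.

Now restore the removed bonds, whose sum is $H_\partial$. The relative entropy satisfies $D(\rho_\beta\|\rho')\le2|\beta|\,\|H_\partial\|$. Let $q$ be the averaged probability of a bad outcome in $\rho_\beta$. Monotonicity and joint convexity of $D$ give

$$q\ln(1/q')-\ln2\le\mathbb E\,D(\rho_\beta\|\rho')\le3|\beta|\,\mathbb E|J| .$$

For small fixed $\delta$ and large $L$, this forces $q\le\frac12$. Hence $\mathbb E\,W_\beta(A)\ge\delta^3L/12$. ∎

#### 3. Conductance

**Theorem 3.** *Let $\Gamma$ be the smallest gap between distinct energies of the open chain. Almost surely, for all $\gamma>0$,*

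$$\frac13-\frac CL-\frac{C\gamma}{\Gamma}\le\frac G\gamma\le\frac12,$$

*where $C$ is an absolute constant.*

*Proof.* Let $\Pi_i$ be the orthogonal projection on operators with zero partial trace over site $i$. Write the steady state as $2^{-L}[1+2\mu Y+O(\mu^2)]$. To first order in $\mu$,

$$i[H,Y]+\gamma\,\Pi_1(Y-S^z)+\gamma\,\Pi_L(Y+S^z)=0,\qquad G=\gamma\big[\tfrac12-2\langle S_1^z,Y\rangle\big].\tag{8}$$

The expansion is legitimate because the stationary state at $\mu=0$ is nondegenerate. Indeed, a stationary operator commutes with $H$ and $\mathbf S_1$, and hence successively with every spin.

Pairing (8) with $S^z$ gives $\langle S_L^z,Y\rangle=-\langle S_1^z,Y\rangle$. Pairing it with $Y$ then gives $\|\Pi_1Y\|_2^2+\|\Pi_LY\|_2^2=2\langle S_1^z,Y\rangle$. Together these show

$$G/\gamma=\|\Pi_1(Y-S^z)\|_2^2+\|\Pi_L(Y+S^z)\|_2^2\le\tfrac12 .\tag{9}$$

By (8) and (9), $\|[H,Y]\|_2\le\gamma$, and so $\|Y-\overline Y\|_2\le\gamma/\Gamma$.

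Appendix B constructs operators $B_i$ of a common norm $b$ with

$$\Pi_iB_i=B_i,\qquad \mathcal TB_i=\frac{S^z}{\mathbf S^2}(1-P_0),\qquad b^2\le\frac23+\frac8{9L}.\tag{10}$$

Since $\mathcal TB_i$ does not depend on $i$, Eq. (4) gives $\langle B_1-B_L,\overline Y\rangle=0$. Also, $\langle B_i,S^z\rangle=\frac13[1-\tau(P_0)]$. Therefore

$$\langle B_L,\Pi_L(Y+S^z)\rangle-\langle B_1,\Pi_1(Y-S^z)\rangle\ge\tfrac23[1-\tau(P_0)]-\frac{2b\gamma}{\Gamma}.$$

By (9) and the Cauchy–Schwarz inequality, the left side is at most $b\sqrt{2G/\gamma}$. Equation (1) gives $\tau(P_0)=O(L^{-3/2})$. We obtain $\sqrt{G/\gamma}\ge1/\sqrt3-C/L-\sqrt2\,\gamma/\Gamma$, which proves the claim. ∎

The value $\gamma/2$ is the conductance of the two contacts alone. At weak coupling, a long chain thus adds at most half of the contact resistance, whatever the disorder.

### C. Spread of the eigenstates

#### 1. Entanglement on the ring

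Divide the ring into consecutive arcs $1,2,3,4$. Arcs $1$ and $3$ have $\lfloor L/4\rfloor$ sites each, and the unions $12$ and $23$ are half rings.

**Theorem 4.** *Fix $s$. Uniformly over all orthogonal decompositions of the sector $s$ into multiplets,*

$$\overline S_E(12)+\overline S_E(23)\ge\big(\tfrac32-o(1)\big)\ln L .$$

*Consequently, every half $A$ of the disordered ring satisfies*

$$\mathbb E\,\overline S_E(A)\ge\big(\tfrac34-o(1)\big)\ln L .$$

*Proof.* Add an auxiliary spin $s$ to arc $4$, and couple each multiplet with it to form a singlet $\Psi_n$. These singlets are an orthonormal basis of the singlet space. On arcs $1$–$3$, $\Psi_n$ reduces to the $m$-average of the multiplet. The entropy of this mixture exceeds the mean entropy by at most $\ln(2s+1)$, so it suffices to treat the $\Psi_n$.

Let $\omega$ be the uniform mixture of the $\Psi_n$, and let arc $4$ have $\ell$ sites. On arcs $1$–$3$, the density matrix of $\omega$ in the sector $j_{123}=j$ is the number

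$$\frac{1}{(2j+1)\,d_L(s)}\sum_{j'=|j-s|}^{j+s}d_\ell(j')\le C\,2^{-(L-\ell)} .$$

Here we used (1) and $d_L(s)\ge c\,2^LL^{-3/2}$. Thus

$$\omega(X)\le C\,\tau(X)\quad\text{for all }X\ge0\text{ supported on arcs 1–3.}\tag{11}$$

Let $p$ and $q$ be the distributions of $j_{12}$ and $j_{23}$ in a given singlet. By Schur's lemma, the reduced state on $12$ is a direct sum over $j$, maximally mixed on each spin-$j$ factor. Hence

$$S_E(12)\ge\sum_jp(j)\ln(2j+1)+\mathrm{Sh}(p),\tag{12}$$

and likewise for $23$ with $q$. By (1) and (11), the mean of $p(j)$ over $n$ is at most $C(2j+1)^2L^{-3/2}$. The first term in (12) therefore averages to at least $\frac12\ln L-C$. This is the known contribution [10,11].

The gain comes from the second term, because $j_{12}$ and $j_{23}$ cannot both be sharp. Appendix C proves that

$$\text{the mean over $n$ of }\ \mathrm{Sh}(p)+\mathrm{Sh}(q)\ \text{ is at least }\big(\tfrac12-o(1)\big)\ln L .\tag{13}$$

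Adding the three contributions gives the first claim. By Lemma 1 the eigenstates are almost surely unique, and the law of the couplings is invariant under translations of the ring. All half rings therefore have the same expected entropy, which gives the second claim. ∎

No bound valid for all couplings can have a coefficient above $1$. Send the successive couplings of Lemma 1 to zero, each much faster than the last. In this limit all the spins $j_{[1,i]}$ are sharp, and a singlet has Schmidt rank $2j_{[1,i]}+1$ at the cut $i$. The mean of $\mathbf S_{[1,i]}^2$ over singlets is $O(L)$. By concavity and subadditivity, $\overline S_E\le\ln L+C$ for every arc.

#### 2. Fock space

Let $\psi_m(f)$ be the Fock amplitudes of a multiplet.

**Theorem 5.** *Every multiplet satisfies*

$$\frac1{2s+1}\sum_m\mathrm{Sh}\big(|\psi_m|^2\big)\ge\frac L2\ln2-\frac12\ln(2s+1).$$

*Proof.* For any state $\rho$, the Shannon entropies in the $z$ and $x$ product bases add up to at least $L\ln2-\mathrm{Tr}\rho\ln\rho$ [17]. Take $\rho$ uniform on the multiplet. It is rotation invariant, so the two entropies are equal, and $-\mathrm{Tr}\rho\ln\rho=\ln(2s+1)$. Different $m$ have disjoint supports, so the $z$ entropy equals the left side plus $\ln(2s+1)$. ∎

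This is a direct application of a known inequality, and products of singlet dimers saturate it. The Fock-space dimension $D_1$, averaged over $m$, is thus at least $\frac12-o(1)$ at all energies and disorders. In the random field chain, it is found to vanish as the disorder grows [18].

## IV. Discussion and Conclusions

The contrast between the random exchange and random field chains seen in Ref. [9] is not a finite-size effect. At any fixed $L$, a strong enough random field freezes every density wave almost completely and makes $G$ and $S_E$ as small as one likes. No amount of exchange disorder does so. Dynamical localization of spin, meaning a bound on the transferred magnetization uniform in time and size, fails at every nonzero temperature of either sign. For the box distribution, this holds on both sides of $\Delta/J_0=1$.

Our results stop short of thermalization in three respects.

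- The relevant time scale is $1/\Gamma$, on which we have no useful upper bound. We obtain no transport exponent and no statement in which $L\to\infty$ precedes $t\to\infty$.
- We do not show that the remaining third of a density wave relaxes. By the optimality in Theorem 1, this would require using the distribution of the couplings.
- Theorem 4 is logarithmic. It does not decide between the linear and logarithmic fits of Ref. [9], and the best coupling-independent coefficient is only known to lie in $[\frac34,1]$.

## Appendix A: Distribution of the half-chain magnetization

We use the loop representation of Refs. [19,20] for an open chain of $n=L/2$ sites. Let $\mathsf P_i$ exchange the spins of bond $i$. Up to a constant,

$$-\beta J_i\,\mathbf S_i\cdot\mathbf S_{i+1}=\lambda_iK_i,\qquad \lambda_i=|\beta J_i|/2,$$

where $K_i=\mathsf P_i$ if $\beta J_i<0$ and $K_i=1-\mathsf P_i$ otherwise. Since the chain is open, conjugation by a suitable product of Pauli $z$ matrices makes all entries of all $K_i$ equal to $0$ or $1$. This leaves $S_A^z$ unchanged.

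Up to normalization, $e^{-\beta H}$ is the expected time-ordered product of the $K_i$, placed at the points ("links") of independent Poisson processes with rates $\lambda_i$ on $[0,1]$. In the trace, the links divide the world lines into closed loops. Each loop admits two spin assignments. A configuration therefore has weight $2^{\#\text{loops}}$, and the loops carry independent fair signs.

Adding a link changes the number of loops by at most one. Conditioned on all other bonds, bond $i$ is thus empty with probability at least $e^{-2\lambda_i}$. A site between two empty bonds is a loop of its own and contributes an independent $\pm\frac12$ to $S_A^z$.

After averaging over disorder, the number $N$ of such sites dominates a binomial variable with $k=\lfloor(n-1)/2\rfloor$ trials and success probability $\theta=(\mathbb Ee^{-|\beta J|})^2>0$. A sum of $N$ fair signs takes any given value with probability at most $(N+1)^{-1/2}$. Finally,

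$$\mathbb E\,(N+1)^{-1/2}\le\big[\mathbb E\,(N+1)^{-1}\big]^{1/2}\le[(k+1)\theta]^{-1/2}\le C/\sqrt L .$$

## Appendix B: The test operators

Put $\mathbf R=\mathbf S-\mathbf S_i$, $K=\mathbf R^2=r(r+1)$ and $u=\mathbf S_i\cdot\mathbf R$. Then $r$ is a half-integer and $u^2=K/4-u/2$. Let $\mathbf B_i=\mathbf S_i$ for $r=\frac12$, and

$$\mathbf B_i=\frac{(8K-4)\,\mathbf S_i-4\,(u\mathbf R+\mathbf Ru)}{4K-3}\qquad\text{for }r\ge\tfrac32 .$$

We take $B_i$ to be the $z$ component. Every term is linear in $\mathbf S_i$, so $\Pi_iB_i=B_i$.

We have $\mathbf S_i\cdot\mathbf S=u+\frac34$ and $(u\mathbf R+\mathbf Ru)\cdot\mathbf S=2u(K+u)$. These give $\mathbf B_i\cdot\mathbf S=1$ whenever $s>0$, and (3) yields the second property in (10).

For the norm, use $\sum_aR^aR^bR^a=(K-1)R^b$. At fixed $r$, the normalized traces of $u^2$, $\mathbf S_i\cdot(u\mathbf R+\mathbf Ru)$ and $(u\mathbf R+\mathbf Ru)^2$ are $K/4$, $K/2$ and $K(2K-1)/2$. For $r\ge\frac32$, the normalized trace of $\mathbf B_i^2$ is therefore

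$$2+\frac2{4K-3}\le2+\frac8{3(2r+1)^2}.$$

For $r=\frac12$ it is $\frac34$. The exact formula in (1), with $n=L-1$, gives $\tau[(2r+1)^{-2}]\le1/L$. Since $b^2=\frac13\tau(\mathbf B_i^2)$, Eq. (10) follows.

## Appendix C: Uncertainty relation for overlapping arcs

The overlaps between eigenstates of $j_{12}$ and $j_{23}$ are normalized $6j$ symbols. They are typically of order $L^{-1/4}$ but are larger near caustics [21]. We remove the caustics with a smooth cutoff and prove a uniform bound on what remains.

Let $h=L^{-1/2}$. For arc $k$, with spin quantum number $a_k$, let $\mathbf T_k$ be $h$ times its total spin. Define

$$\hat X=(\mathbf T_1+\mathbf T_2)^2,\qquad \hat Y=(\mathbf T_2+\mathbf T_3)^2,\qquad V=\mathbf T_1\cdot(\mathbf T_2\times\mathbf T_3).$$

A direct computation gives $[\hat X,\hat Y]=-4ihV$.

The singlet space is a direct sum of invariant blocks, each consisting of the singlets of four spins $a_1,\dots,a_4$. A block has an orthonormal basis $|x\rangle$ labelled by $j_{12}$, and another, $|y\rangle$, labelled by $j_{23}$. Fix $M$, and let $\chi$ project on the blocks with all $a_k\le M\sqrt L$. On these blocks the $\mathbf T_k$ are bounded and their commutators are $O(h)$, with constants depending on $M$.

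**Step 1: the overlaps.** For classical vectors, $V^2$ is the Gram determinant of $\mathbf T_1,\mathbf T_2,\mathbf T_3$. Within a block, the products $\mathbf T_k\cdot\mathbf T_l$ are affine in $\hat X$ and $\hat Y$. In particular, $2\,\mathbf T_1\cdot\mathbf T_3=\mathbf T_4^2+\mathbf T_2^2-\hat X-\hat Y$.

Reordering factors costs $O(h)$. So $V^2$ equals a real polynomial in $\hat X$ and $\hat Y$, with bounded coefficients and $\hat X$ on the left, up to $O(h)$. Let $w$ be the value of this polynomial at the eigenvalues belonging to $x$ and $y$. For any operator $Z$ on the block,

$$\langle x|V^2Z|y\rangle=w\,\langle x|Z|y\rangle+O\big(h\|Z\|+\|[\hat Y,Z]\|\big).\tag{14}$$

Since $\mathbf T_2$ is a vector operator, $\hat Y$ is tridiagonal in $x$. Choose phases so that it is real, with off-diagonal entries $b_x=\langle x|\hat Y|x+1\rangle$ that vanish outside the allowed range. Then $u_x=\langle x|y\rangle$ can be taken real. The commutator formula shows that $D=iV$ acts as

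$$(Du)_x=\tfrac h2\big[(x+1)b_xu_{x+1}-x\,b_{x-1}u_{x-1}\big].$$

Set $v=Du$ and introduce the Wronskian $\mathcal W_x=b_x(u_{x+1}v_x-u_xv_{x+1})$. The eigenvalue equation for $u$ gives

$$\mathcal W_x-\mathcal W_{x-1}=-u_x\,([\hat Y,D]u)_x .$$

Summing from the end of the range, we find $|\mathcal W_x|\le\|[\hat Y,D]\|=O(h)$. On the other hand, expanding the definitions gives

$$\tfrac h2\big[(x+1)\mathcal W_x+x\,\mathcal W_{x-1}\big]=v_x^2+u_x\,(V^2u)_x .$$

The left side is $O(h)$, because $hx\le2M$. Using (14) with $Z=1$, we conclude that

$$w\,|\langle x|y\rangle|^2\le Ch .\tag{15}$$

**Step 2: the cutoff.** For $Z=e^{itV^2}$ we have $\|[\hat Y,Z]\|=O(h|t|)$. Equation (14) becomes a differential equation in $t$, with solution

$$\langle x|e^{itV^2}|y\rangle=e^{itw}\langle x|y\rangle+O\big(h(1+t^2)\big).$$

Let $g$ be smooth with compact support in $(0,\infty)$ and $0\le g\le1$. Fourier inversion gives $\langle x|g(V^2)|y\rangle=g(w)\langle x|y\rangle+O(h)$. Since $w$ is bounded away from zero on the support of $g$, (15) implies

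$$|\langle x|g(V^2)|y\rangle|\le C\sqrt h .$$

Put $\Phi=\chi\,g(V^2)$, so that $0\le\Phi\le1$. Let $P_{\mathcal X}$ and $P_{\mathcal Y}$ project on $j_{12}\in\mathcal X$ and $j_{23}\in\mathcal Y$. The Hilbert–Schmidt norm in each block gives

$$\|P_{\mathcal X}\Phi P_{\mathcal Y}\|\le C\sqrt{h|\mathcal X||\mathcal Y|}.$$

**Step 3: the entropies.** The operator $\Phi^{1/2}(P_{\mathcal X}+P_{\mathcal Y})\Phi^{1/2}$ has the same norm as

$$\begin{pmatrix}P_{\mathcal X}\Phi P_{\mathcal X}&P_{\mathcal X}\Phi P_{\mathcal Y}\\P_{\mathcal Y}\Phi P_{\mathcal X}&P_{\mathcal Y}\Phi P_{\mathcal Y}\end{pmatrix},$$

and this norm is at most $1+\|P_{\mathcal X}\Phi P_{\mathcal Y}\|$. For a singlet $\Psi$, let $\eta=\langle\Psi|1-\Phi|\Psi\rangle$. Then $\|(1-\Phi^{1/2})\Psi\|^2\le\eta$, and so

$$p(\mathcal X)+q(\mathcal Y)\le1+C\sqrt{h|\mathcal X||\mathcal Y|}+4\sqrt\eta .\tag{16}$$

The set $\mathcal X_t=\{x:p(x)\ge e^{-t}\}$ has at most $e^t$ elements, and $\mathrm{Sh}(p)=\int_0^\infty[1-p(\mathcal X_t)]\,dt$. Define $\mathcal Y_t$ in the same way from $q$. Let $\Lambda=\frac12\ln L-\ln\ln L$. Apply (16) to $\mathcal X_t$ and $\mathcal Y_{\Lambda-t}$, and integrate over $0\le t\le\Lambda$. This gives

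$$\mathrm{Sh}(p)+\mathrm{Sh}(q)\ge\Lambda\Big(1-\frac{C}{\sqrt{\ln L}}-4\sqrt\eta\Big).\tag{17}$$

**Step 4: the cutoff removes little weight.** For any basis, the mean of $\sqrt\eta$ is at most $\omega(1-\Phi)^{1/2}$. Choose $g=1$ on an interval $[w_0,w_1]$, where $w_1$ bounds $\chi V^2$. Then $1-\Phi$ is bounded by the sum of the projections on $a_k>M\sqrt L$ and on $V^2<w_0$. Since $a_4=j_{123}$, all of these act on arcs $1$–$3$. By (11), we may estimate them in the state $\tau$.

Markov's inequality bounds the probability of $a_k>M\sqrt L$ by $3/(4M^2)$. By (1), the probability of $a_k<\delta\sqrt L$ is at most $C\delta^3+o(1)$ for $k\le3$.

Now condition on $a_1,a_2,a_3$ and let all three grow. Normalized traces of polynomials in the rescaled spins converge to averages over unit spheres. The bounded variable $V/(h^3a_1a_2a_3)$ therefore converges in law to the triple product of three independent uniform unit vectors, which has no atom at zero.

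Taking $M$ large, then $\delta$ small, then $w_0$ small makes $\limsup_L\omega(1-\Phi)$ as small as we wish. Averaging (17) proves (13).
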